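\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage{a4wide}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\LL{\mathcal{L}}
\newcommand\wt{\operatorname{wt}}
\newcommand\Res{\operatorname{Res}}
\newcommand\Span{\operatorname{span}}
\newcommand\gm{\mathsf{R}}
\newcommand\rgm{\widetilde{\mathsf{R}}}

\title[A short proof of the master theorem]{A short proof of the master
  theorem for generalized orthogonal polynomials of type \( R_{II} \)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  In 2024, Kim and Song proved a master theorem that expresses the
  generalized moments of \( R_{II} \) polynomials as sums over lattice
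  paths. It assumes that a certain space of rational functions has a
  good basis, and most of the work in applying it lies in finding one.
  In this paper, we give a short proof in which the linear functional
  is the residue of a geometric series, and the basis constructions
  are replaced by Euclid's lemma. The same argument shows that a good
  basis exists exactly when a coprimality condition holds, which
  solves a problem of Kim and Song. We also prove their formula for
  the dual coefficients without tilings or involutions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A sequence of \emph{generalized orthogonal polynomials of type
  \( R_{II} \)}, or \emph{\( R_{II} \) polynomials}, is given by
\( P_{-1}=0 \), \( P_0=1 \), and
\begin{equation}\label{eq:P}
  P_{k+1}(x)=(x-b_k)P_k(x)-q_k(x)P_{k-1}(x), \qquad k\ge0,
\end{equation}
where \( q_k(x)=c_kx^2+a_kx+\lambda_k \) is a nonzero polynomial for
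each \( k\ge1 \). We usually omit the argument \( x \). Put
\[
  Q_m=\frac{P_m}{q_1\cdots q_m}, \qquad
  W=\Span\{x^nQ_m: n,m\ge0\}.
\]
The \emph{generalized moments} of a linear functional \( \LL \) on
\( W \) are the values \( \LL(x^nP_rQ_s) \). The \emph{generalized
  dual coefficients} are the coefficients in the expansion
\( x^nP_r=\sum_s\tau_{n,r,s}P_s \).

Four classes have been studied in detail. Constant \( q_k \) give the
ordinary orthogonal polynomials. For these, the theory of
Flajolet~\cite{Flajolet} and Viennot~\cite{Viennot} writes the
generalized moments as sums over Motzkin paths. Ismail and
Masson~\cite{IM} introduced the types \( R_I \) and \( R_{II} \), in
which all \( q_k \) have degree \( 1 \) or all have degree \( 2 \),
respectively, and \( P_k \) does not vanish at any zero of \( q_k \).
The Laurent biorthogonal polynomials are those of type \( R_I \) with
\( q_k=a_kx \). Kamioka~\cite{Kamioka} treated the Laurent case with
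Schr\"oder paths, and Kim and Stanton~\cite{KimStanton} treated type
\( R_I \) with Motzkin--Schr\"oder paths.

The master theorem of Kim and Song~\cite[Theorem~4.3]{KimSong} unifies
these models. It says that if \( W \) has a \emph{good basis}, then
some linear functional \( \LL \) on \( W \) satisfies
\begin{equation}\label{eq:master}
  \LL(x^nP_rQ_s)=\sum_{p\in\gm_{n,r,s}}\wt(p)
  \qquad\text{for all } n,r,s\ge0,
\end{equation}
where \( \gm_{n,r,s} \) is the set of \( R_{II} \) paths from
\( (0,r) \) to \( (n,s) \). Their proof, the only one we know of,
prescribes \( \LL \) on the basis and compares the two sides of
\eqref{eq:master} through two six-term recurrences. That deduction is
not long, but it applies to a class of polynomials only after a basis
has been found. For type \( R_{II} \) this takes an auxiliary space,
two bases, and a partial fraction argument with separate cases for
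simple and double roots \cite[Section~3.1]{KimSong}. For type
\( R_I \) there is a parallel construction
\cite[Section~2]{KimStanton}.

\medskip

In this paper, we define \( \LL \) on all of \( W \) by one formula.
The formula is well defined as soon as every linear relation among
the \( x^nQ_m \) follows from the three-term recurrence. This is
immediate if a good basis is given. It also follows in a few lines
from Euclid's lemma if
\begin{equation}\label{eq:coprime}
  \gcd(P_k,q_k)=1 \qquad\text{for all } k\ge1,
\end{equation}
a condition that all four classes satisfy by definition. We thus
obtain the master theorem together with its four applications in about
a page, without constructing a basis and without distinguishing the
degrees or roots of the \( q_k \).

The proof has a converse: the existence of a good basis, the existence
of \( \LL \), and \eqref{eq:coprime} are all equivalent. This solves
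\cite[Problem~4.5]{KimSong}. We also reprove the path formula for
\( \tau_{n,r,s} \) in \cite[Theorem~5.1]{KimSong}. The original proof
uses a sign-reversing involution with nine cases, whereas ours just
iterates \eqref{eq:P}.

Our tools are classical. Counting paths by a geometric series of
matrices is the transfer-matrix method \cite[Section~4.7]{Stanley};
see also \cite{LP}. The resulting Lemma~\ref{lem:inverse} is a matrix
form of the first-step and last-step recurrences in \cite{KimSong}.
Beckermann, Derevyagin, and Zhedanov~\cite[Section~2]{BDZ} obtained
the Ismail--Masson functional as a contour integral from the inverse
of a tridiagonal pencil, assuming that the pencil is bounded and that
the zeros of the \( q_k \) lie in its resolvent set. Our residue is a
formal counterpart of their integral. Likewise, the congruence
\eqref{eq:congruence} is a formal counterpart of an argument about
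singularities in \cite[Lemma~2.4]{IM}. The ingredient we add is the
description of the relations in Lemma~\ref{lem:relations}, which takes
the place of both the basis constructions and the spectral assumptions.

\medskip

Section~\ref{sec:pre} fixes the definitions. Section~\ref{sec:master}
contains the whole proof of the master theorem. The last two sections
are supplements: Section~\ref{sec:good} determines when a good basis
exists, and Section~\ref{sec:dual} treats the dual coefficients.

\section{Preliminaries}\label{sec:pre}

This section recalls the definitions we need from \cite{KimSong}. No
result of that paper is used.

\begin{definition}
  An \emph{\( R_{II} \) path} is a finite path in
  \( \ZZ\times\ZZ_{\ge0} \) made of the following steps, whose weights
  depend on the starting height \( k \):
  \[
    \begin{array}{c|ccccc}
      \text{step} & U=(1,1) & H=(1,0) & D=(1,-1) & V=(0,-1) & B=(-1,-1)\\ \hline
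      \text{weight} & 1 & b_k & \lambda_k & a_k & c_k
    \end{array}
  \]
  Its weight \( \wt(p) \) is the product of the weights of its steps.
  For \( n\in\ZZ \) and \( r,s\ge0 \), let \( \gm_{n,r,s} \) be the
  set of such paths from \( (0,r) \) to \( (n,s) \), and put
  \[
    R_{n,r,s}=\sum_{p\in\gm_{n,r,s}}\wt(p).
  \]
\end{definition}

As a point \( (i,k) \) moves along a path, \( k-i \) is unchanged by
\( U \) and \( B \) and is decreased by \( H \), \( D \), and \( V \).
Hence \( \gm_{n,r,s} \) is empty for \( n<s-r \). In general it is
infinite, so the sums must be interpreted, as in \cite{KimSong},
either formally or analytically. Our proofs apply to both of the
following settings. Linear algebra is over the field \( K \).

\begin{itemize}
\item \emph{Formal.} The recurrence coefficients are formal power
  series over a field, each \( c_k \) has constant term zero, and
  \( K \) is the fraction field of the power series ring. This
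  includes indeterminate coefficients, and arbitrary scalar
  coefficients with all \( c_k=0 \). A path in \( \gm_{n,r,s} \) with
  \( j \) steps \( B \) has at most \( n+j \) steps \( U \) and at
  most \( n+r-s \) steps \( H,D,V \). There are finitely many such
  paths for each \( j \), so \( R_{n,r,s} \) converges formally.
\item \emph{Analytic.} We have \( K=\mathbb{C} \), and the sums in
  \eqref{eq:master} converge absolutely. The sums with \( n<0 \) then
  do so too, since appending \( -n \) steps \( U \) is a
  weight-preserving injection from \( \gm_{n,r,s} \) to
  \( \gm_{0,r,s-n} \).
\end{itemize}
In either setting, the sums can be split and rearranged freely.

Dividing \eqref{eq:P} by \( q_1\cdots q_k \) and multiplying by
\( x^\ell \) gives
\begin{equation}\label{eq:Q}
  x^\ell\bigl(-Q_{k-1}+(x-b_k)Q_k-q_{k+1}Q_{k+1}\bigr)=0,
  \qquad k,\ell\ge0.
\end{equation}
Here and below, a term with height index \( -1 \) is omitted. When
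expanded, \eqref{eq:Q} is a linear relation among at most six of the
terms \( x^nQ_m \).

\begin{definition}\label{def:good}
  A basis \( (x^nQ_m)_{(n,m)\in S} \) of \( W \), where
  \( S\subseteq\ZZ_{\ge0}^2 \), is \emph{good} if every term
  \( x^nQ_m \) can be reached from it by finitely many moves of the
  following kind. Take a relation \eqref{eq:Q} in which all but one of
  the terms with nonzero coefficient have been reached, and solve it
  for the remaining term.
\end{definition}

Terms are distinguished here by their labels \( (n,m) \). This is
implicit in \cite{KimSong}, where the value of \( \LL \) on a basis
element is assigned according to its label.

\section{A proof of the master theorem}\label{sec:master}

The goal of this section is the following result, whose first case is
the master theorem.

\begin{theorem}\label{thm:master}
  Assume that \( W \) has a good basis, or that \eqref{eq:coprime}
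  holds. Then some linear functional \( \LL \) on \( W \) satisfies
  \( \LL(x^nP_rQ_s)=R_{n,r,s} \) for all \( n,r,s\ge0 \).
\end{theorem}

We use the following matrices, with rows and columns indexed by
\( \ZZ_{\ge0} \):
\[
  J=\begin{pmatrix}
      b_0 & 1 & & \\
      q_1 & b_1 & 1 & \\
      & q_2 & b_2 & \ddots\\
      & & \ddots & \ddots
    \end{pmatrix},
  \qquad A=xI-J, \qquad
  G_{r,s}=\sum_{n\ge s-r}R_{n,r,s}\,x^{-n-1}.
\]
The entries of \( G \) are formal Laurent series in \( x^{-1} \). For
such a series \( f \), write \( \Res f \) for the coefficient of
\( x^{-1} \). Thus \( \Res x^nG_{r,s}=R_{n,r,s} \), and \( \Res \)
vanishes on polynomials.

\begin{lemma}\label{lem:inverse}
  We have \( AG=GA=I \).
\end{lemma}
\begin{proof}
  Give each step of horizontal displacement \( d \) the extra factor
  \( x^{-d} \). The total weight of the steps from height \( r \) to
  height \( s \) is then the \( (r,s) \) entry of \( J/x \). Sorting
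  paths by their number of steps gives
  \( xG=\sum_{\ell\ge0}(J/x)^\ell \), coefficientwise in \( x \).
  Multiplying this series on either side by the tridiagonal matrix
  \( A/x=I-J/x \) gives \( I \).
\end{proof}

Let \( F \) be the space of column vectors
\( v=(v_0,v_1,\dots)^{\mathsf T} \) of polynomials with finitely many
nonzero entries, and let \( e_0,e_1,\dots \) be the unit vectors. Let
\( Q \) be the row vector \( (Q_0,Q_1,\dots) \), so that
\( W=\{Qv:v\in F\} \). The columns of \( A \) are
\[
  Ae_k=-e_{k-1}+(x-b_k)e_k-q_{k+1}e_{k+1}.
\]
Hence \eqref{eq:Q} is the identity \( Q(x^\ell Ae_k)=0 \), and in
particular \( QA=0 \). The next lemma says that there are no other
relations.

\begin{lemma}\label{lem:relations}
  Under either assumption of Theorem~\ref{thm:master}, every
  \( v\in F \) with \( Qv=0 \) lies in \( AF \).
\end{lemma}
\begin{proof}
  Suppose that \( S \) indexes a good basis. Each move in
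  Definition~\ref{def:good} writes a vector \( x^ne_m \), modulo some
  \( x^\ell Ae_k \), as a linear combination of those reached earlier.
  So \( v \) is congruent modulo \( AF \) to some
  \( u\in\Span\{x^ne_m:(n,m)\in S\} \). Then \( Qu=Qv=0 \), and the
  independence of the basis gives \( u=0 \).

  Suppose instead that \eqref{eq:coprime} holds. Write
  \( v=v_0e_0+\dots+v_me_m \) and use induction on \( m \). If
  \( m=0 \), then \( v_0=Qv=0 \). If \( m\ge1 \), clearing
  denominators in \( Qv=0 \) gives
  \begin{equation}\label{eq:euclid}
    v_mP_m=-\sum_{k<m}v_kP_k\,q_{k+1}\cdots q_m .
  \end{equation}
  By Euclid's lemma, \( q_m \) divides \( v_m \). The vector
  \( v+(v_m/q_m)Ae_{m-1}\in F \) is annihilated by \( Q \) and
  involves only \( e_0,\dots,e_{m-1} \). By induction it lies in
  \( AF \), and hence so does \( v \).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:master}]
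  Define
  \begin{equation}\label{eq:L}
    \LL(Qv)=\Res\,(Gv)_0, \qquad v\in F.
  \end{equation}
  This is well defined. Indeed, if \( Qv=0 \), then \( v=Aw \) for
  some \( w\in F \) by Lemma~\ref{lem:relations}, so
  \( (Gv)_0=w_0 \) is a polynomial and has residue zero.

  The identity \( AG=I \) reads
  \( G_{r+1,s}=(x-b_r)G_{r,s}-q_rG_{r-1,s}-\delta_{r,s} \). Modulo
  polynomials, this is the recurrence \eqref{eq:P}. Therefore
  \begin{equation}\label{eq:congruence}
    G_{r,s}-P_rG_{0,s}\in K[x]\qquad\text{for all } r,s\ge0.
  \end{equation}
  Taking \( v=x^nP_re_s \) in \eqref{eq:L}, we obtain
  \[
    \LL(x^nP_rQ_s)=\Res x^nP_rG_{0,s}=\Res x^nG_{r,s}=R_{n,r,s}.
    \qedhere
  \]
\end{proof}

\begin{corollary}\label{cor:classes}
  A linear functional satisfying \eqref{eq:master} exists for ordinary
  orthogonal polynomials, for Laurent biorthogonal polynomials, and
  for orthogonal polynomials of types \( R_I \) and \( R_{II} \).
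\end{corollary}
\begin{proof}
  In each class, \( P_k \) and \( q_k \) have no common zero by
  definition.
\end{proof}

Deleting the steps of weight zero in the first three classes leaves
the Motzkin, Schr\"oder, and Motzkin--Schr\"oder paths, respectively.
The last class is \cite[Theorem~3.9]{KimSong}. In every case \( \LL \)
is unique, because the \( x^nQ_m \) span \( W \). It also satisfies
the orthogonality \( \LL(x^nQ_m)=0 \) for \( 0\le n<m \), because
\( \gm_{n,0,m} \) is then empty.

\section{The existence of a good basis}\label{sec:good}

Kim and Song asked for which recurrence coefficients \( W \) has a
good basis \cite[Problem~4.5]{KimSong}. In this section we answer
their question and show that the hypothesis of the master theorem
cannot be weakened.

\begin{theorem}\label{thm:good}
  The following are equivalent.
  \begin{enumerate}
  \item The space \( W \) has a good basis.
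  \item Some linear functional on \( W \) satisfies \eqref{eq:master}.
  \item We have \( \gcd(P_k,q_k)=1 \) for all \( k\ge1 \).
  \end{enumerate}
  When they hold, a good basis is indexed by
  \[
    S=\{(n,0):n\ge0\}\cup\{(n,m):m\ge1,\ 0\le n<\deg q_m\}.
  \]
\end{theorem}
\begin{proof}
  Theorem~\ref{thm:master} shows that (1) implies (2).

  Assume (2). By linearity, the case \( r=0 \) of \eqref{eq:master}
  gives \eqref{eq:L}. Suppose that \( P_m \) and \( q_m \) have a
  monic common factor \( g \) of degree \( d\ge1 \). For
  \( w=P_0e_0+\dots+P_{m-1}e_{m-1} \), the recurrence \eqref{eq:P}
  gives
  \[
    Aw=P_me_{m-1}-q_mP_{m-1}e_m.
  \]
  Hence \( v=x^{d-1}Aw/g \) lies in \( F \). Since \( QA=0 \) and
  \( GA=I \), we reach the contradiction
  \[
    0=\LL(Qv)=\Res\,(Gv)_0=\Res\frac{x^{d-1}}{g}=1.
  \]
  This proves (3).

  Assume (3). If \( (n,m)\notin S \), then \( x^nQ_m \) has a nonzero
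  coefficient in \eqref{eq:Q} with \( k=m-1 \) and
  \( \ell=n-\deg q_m \). Every other term with a nonzero coefficient
  there has smaller \( m \), or the same \( m \) and smaller \( n \).
  By induction, every term is reached from those indexed by \( S \),
  which therefore span \( W \). A linear dependence among them would
  give a nonzero \( v\in F \) with \( Qv=0 \) and
  \( \deg v_k<\deg q_k \) for all \( k\ge1 \). Its last nonzero entry
  \( v_m \) has \( m\ge1 \), since \( Q_0=1 \). Then \( q_m \) divides
  \( v_m \) by \eqref{eq:euclid}, contrary to the degree bound. This
  proves (1).
\end{proof}

For the four classes, \( S \) is the index set listed in
\cite[Table~1]{KimSong}. Theorem~\ref{thm:good} also covers the
sequences in which \( \deg q_k \) varies with \( k \).

\section{A proof of the formula for dual coefficients}\label{sec:dual}

In this section, we assume neither a good basis nor
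\eqref{eq:coprime}. For \( n\ge0 \), let \( \rgm_{n,r,s} \) be the set
of \emph{restricted} paths in \( \gm_{n,r,s} \), namely those that
meet the vertical line through \( (n,0) \) only at their last point.
The following is \cite[Theorem~5.1]{KimSong}. Our proof is the
familiar argument for a harmonic function of a random walk stopped at
a boundary.

\begin{theorem}\label{thm:dual}
  The polynomials \( P_s \) form a basis of \( K[x] \), and
  \[
    \tau_{n,r,s}=\sum_{p\in\rgm_{n,r,s}}\wt(p)
    \qquad\text{for all } n,r,s\ge0.
  \]
\end{theorem}
\begin{proof}
  Fix \( n \) and \( r \). To each point \( (i,k) \) with \( i\le n \)
  attach the polynomial \( h(i,k)=x^{n-i}P_k \). For \( i<n \),
  multiplying \eqref{eq:P} by \( x^{n-i-1} \) gives
  \begin{align*}
    h(i,k)={}&h(i+1,k+1)+b_k\,h(i+1,k)\\
    &+\lambda_k\,h(i+1,k-1)+a_k\,h(i,k-1)+c_k\,h(i-1,k-1).
  \end{align*}
  The right-hand side is the weighted sum of \( h \) over the steps
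  leaving \( (i,k) \). Start from \( h(0,r) \) and apply this identity
  \( \ell \) times, each time to all terms with \( i<n \). The result
  is
  \begin{equation}\label{eq:stop}
    x^nP_r=\sum_p\wt(p)\,h(\text{last point of }p),
  \end{equation}
  where \( p \) runs over the restricted paths from \( (0,r) \) with
  at most \( \ell \) steps, and over the \emph{unfinished} paths from
  \( (0,r) \), which have exactly \( \ell \) steps and stay in the
  region \( i<n \).

  All last points lie in the finite set of \( (i,k) \) with
  \( i\le n \) and \( 0\le k\le i+r \). Appending \( n-i \) steps
  \( U \) maps the unfinished paths ending at \( (i,k) \) injectively,
  with the same weights, to paths in \( \gm_{n,r,k+n-i} \) with more
  than \( \ell \) steps. Their total weight is thus part of a tail of
  the sum \( R_{n,r,k+n-i} \), and it tends to \( 0 \) as
  \( \ell\to\infty \) in both settings of Section~\ref{sec:pre}. In
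  the limit, \eqref{eq:stop} becomes
  \[
    x^nP_r=\sum_{s=0}^{n+r}P_s\sum_{p\in\rgm_{n,r,s}}\wt(p).
  \]
  Finally, \( \deg P_s\le s \) by \eqref{eq:P}. The case \( r=0 \)
  therefore shows that \( P_0,\dots,P_n \) span the polynomials of
  degree at most \( n \), so they form a basis of that space.
  Comparing coefficients of \( P_s \) completes the proof.
\end{proof}

\end{document}
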